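\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{remarkx}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Lb}{\overline{\Lambda}}
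\newcommand{\cl}{\mathrm{cl}}
\newcommand{\et}{\text{\'et}}
\newcommand{\BSL}{B\mathrm{SL}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\tqed}{\leavevmode\unskip\nobreak\hfill$\triangleleft$}

\title{The unstable motivic lambda algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $E_2$-page of the mod $2$ unstable motivic Adams spectral sequence for the spheres $S^{a,b}$ with $a\geq 2b-1$, over every field of characteristic different from $2$. This range contains the punctured affine spaces, the smash powers of $\PP^1$, and all of their simplicial suspensions. The answer is the homology of an explicit subcomplex $\Lambda(a,b)$ of the motivic lambda algebra, and these subcomplexes fit into EHP short exact sequences. This answers a question of Balderrama, Culver and Quigley.

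The same method gives lambda complexes for $\BSL_n$, and for the space of maps from an arbitrary pointed motivic space to $\A^n\setminus 0$ or $\BSL_n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Unstable motivic homotopy theory turns many problems about vector bundles on smooth affine varieties into problems about the homotopy groups of spheres. For example, the obstructions to splitting a trivial line off a bundle of rank $n$ have coefficients in the homotopy sheaves of $\A^n\setminus 0$ \cite{Mor12}. Much less is known about these than about the motivic stable stems. We mention the following.

\begin{enumerate}
\item Morel \cite{Mor12} computed the first nonzero homotopy sheaf of $\A^n\setminus 0$, and Asok--Fasel \cite{AF14,AF15} computed the next one for $n=2,3$.
\item The suspension theorem of Asok--Bachmann--Hopkins \cite{ABH23} reduces a range of further groups to stable stems. There is also a simplicial EHP sequence \cite{AWW17,WW19}.
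\item Over $\mathbb{C}$, recent work around the Wilson space hypothesis compares motivic with classical unstable homotopy theory; see the survey \cite{ABH26}.
\end{enumerate}

In topology, the standard tool beyond the stable range is the lambda algebra $\Lambda^\cl$ of \cite{BCK66}. The monomials $\lambda_{i_1}\cdots\lambda_{i_f}$ with $i_{r+1}\leq 2i_r$, which we call \emph{coadmissible}, form a basis. Those with $i_1<a$ span a subcomplex $\Lambda^\cl(a)$, whose homology is the $E_2$-page of the unstable Adams spectral sequence for $S^a$ \cite{BC70}. These subcomplexes are linked by EHP sequences, which allow their homology to be computed recursively \cite{Cur71}.

Balderrama--Culver--Quigley \cite{BCQ21} constructed a motivic lambda algebra $\Lambda^F$ for each field $F$ of characteristic different from $2$. It is a differential graded algebra over the mod $2$ motivic cohomology $\M$ of $F$, and it computes the $E_2$-page of the \emph{stable} motivic Adams spectral sequence. They asked whether $\Lambda^F$ has subcomplexes that play the same role unstably \cite[Section 1.3.3]{BCQ21}. They also named two obstacles: there were no evident candidates, and the cohomology of motivic Eilenberg--Mac Lane spaces can be badly behaved. Unstable motivic Adams spectral sequences have since been constructed by Bachmann--Engelmann--Mattis \cite{BEM25}, but to our knowledge there has been no explicit complex computing their $E_2$-pages for spheres.

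This paper supplies one. For the spheres that occur in geometry, the result is as follows.

\begin{thmx}[Theorem \ref{thm:main}]\label{thmx:geometric}
Let $F$ be a field of characteristic different from $2$, and let $n\geq 2$. Let $X=S^{a,n}$ be either $\A^n\setminus 0$, with $a=2n-1$, or $(\PP^1)^{\wedge n}$, with $a=2n$. Let $\Lambda(a,n)\subset\Lambda^F$ consist of the elements of weight at least $-n$ in the right $\M$-span of the coadmissible monomials with $i_1<a$. Then $\Lambda(a,n)$ is a subcomplex, and the unstable Adams spectral sequence for $X$ takes the form
\[
E_2=H_*\Lambda(a,n)\Longrightarrow \pi_{*,*}\widehat{X}.
\]
\tqed
\end{thmx}

\begin{remarkx}
The restriction on weights is essential. Over $\R$ the full $\M$-span is not closed under the differential (Example \ref{ex:truncate}). The weights we discard are exactly those that would correspond to a negative number of $\Gm$-loops.
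\tqed
\end{remarkx}

\begin{remarkx}
Here $\widehat X$ is the Bousfield--Kan completion with respect to mod $2$ motivic cohomology. For $X=\A^n\setminus 0$ we take the fiber of the completion of $\BSL_{n-1}\to\BSL_n$, which avoids the badly behaved Eilenberg--Mac Lane spaces. The identification of Bousfield--Kan completions with more familiar ones, for nilpotent $2$-effective spaces, is a subject of \cite{BEM25}. We neither use nor reprove it, and all our statements about homotopy groups concern $\widehat X$.
\tqed
\end{remarkx}

\subsection{Brief overview}

The paper has two parts. The first is algebraic. In Section \ref{sec:lambda} we define the modules $\Lambda(a,b)$. In Section \ref{sec:weighted} we study classical unstable algebras with a weight filtration, in which a single Steenrod square can at most double the weight. We show that the arguments of Massey--Peterson \cite{MP67}, Bousfield--Curtis \cite{BC70} and Priddy \cite{Pri70} go through with the filtration.

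The second part is homotopical. In Section \ref{sec:em} we show that, over an algebraically closed field, these filtered algebras describe the cohomology of the Eilenberg--Mac Lane spaces that we need. We then find the image of their homology in $\Lambda^F$ over any field. Section \ref{sec:e2} identifies the $E_2$-page, using the primitive subcomplex of Bendersky--Curtis--Miller \cite{BCM78} as an intermediary. Section \ref{sec:applications} gives some consequences.

\subsection{Summary of results}

For $a>2b$ the classical monomials are no longer the right ones. In Definition \ref{def:lambda} we introduce elements $\lambda_i^{(w)}\in\Lambda^F$, which agree with $\lambda_i$ for $i<2w$ and are corrected by powers of $\tau$ and $\rho$ afterwards. We define $\Lambda(a,b)$ using products of these. Throughout, we assume that
\begin{equation}\label{eq:range}
b\geq 1,\qquad a\geq\max(2,2b-1).
\end{equation}

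\begin{thmx}[Theorem \ref{thm:main}]\label{thmx:main}
For all $(a,b)$ as in \eqref{eq:range}, $\Lambda(a,b)$ is a subcomplex of $\Lambda^F$, and there is a spectral sequence
\[
E_2^{s,f,v}=H^{s-a,f,v-b}\Lambda(a,b)\Longrightarrow\pi_{s,v}\widehat{S}^{a,b},\qquad v\geq 0.
\]
For $a\geq 2b$, the maps of spectral sequences induced by simplicial suspension and by stabilization are given by the inclusions $\Lambda(a,b)\subset\Lambda(a+1,b)\subset\Lambda^F$.
\tqed
\end{thmx}

\begin{thmx}[Theorem \ref{thm:ehp}]
For all $(a,b)$ as in \eqref{eq:range}, there is a short exact sequence of complexes
\[
0\to\Lambda(a,b)\xrightarrow{E}\Lambda(a+1,b)\xrightarrow{H}\Lambda(2a+1,2b)\to 0.
\]
\tqed
\end{thmx}

For applications to vector bundles one wants sources other than spheres, and classifying spaces as targets.

\begin{thmx}[Theorems \ref{thm:main} and \ref{thm:bsl}]
Let $Y$ be any pointed motivic space, and let $X$ be $\A^n\setminus 0$, $(\PP^1)^{\wedge n}$ or $\BSL_n$, with $n\geq 2$. In positive internal degrees, the $E_2$-page of the unstable Adams spectral sequence for $\Map_*(Y,\widehat X)$ is the homology of an explicit lambda complex. This complex depends only on $H^{*,*}(Y)$ as a module over the motivic Steenrod algebra.
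\tqed
\end{thmx}

Finally, there is an unstable counterpart to the base change formula of Bachmann--Burklund--Xu \cite{BBX25}.

\begin{thmx}[Theorem \ref{thm:basechange}]
If $F$ contains an algebraically closed field $F_0$, then the spectral sequence of Theorem \ref{thmx:main} over $F$ is obtained from the one over $F_0$ by tensoring with $K^M_*(F)/2$.
\tqed
\end{thmx}

\subsection{Future directions}

Three questions are left open here. The first concerns the spheres with $a<2b-1$, to which our method does not apply. The second is whether the algebraic map $H$ is induced by the James--Hopf map and commutes with higher differentials. The third is to carry out the Curtis algorithm on the complexes $\Lambda(a,b)$ over particular fields.

\subsection{Conventions}\label{ssec:conventions}

\begin{enumerate}
\item $F$ is a field of characteristic different from $2$, and $S^{a,b}=\Sigma^{a-b}\Gm^{\wedge b}$.
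\item Homology and cohomology are reduced and have $\F_2$ coefficients. We write $H\F_2$ for the motivic Eilenberg--Mac Lane spectrum and $\ca$ for the motivic Steenrod algebra.
\item $\M=\M_0[\tau]$ is the cohomology of $F$, where $\M_0=K^M_*(F)/2$. In homological grading, $|\tau|=(0,-1)$ and $|\rho|=(-1,-1)$.
\item $\fk\subset\M$ is the ideal generated by the positive degree part of $\M_0$, and $\fm=\fk+(\tau)$. Thus $\M/\fk=\F_2[\tau]$ is the cohomology of an algebraic closure $\overline F$.
\item A \emph{proper module} is a free right $\M$-module on generators $e$ of bidegrees $(m_e,w_e)$ with $m_e\geq 2w_e\geq 2$, finitely many in each dimension.
\item Each bidegree of a proper module involves finitely many generators, so its $\fm$-adic filtration is finite. Hence Nakayama's lemma applies and summands of proper modules are proper. Filtering by powers of $\fk$ shows that a map of proper modules is injective if it is injective modulo $\fk$.
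\end{enumerate}

\section*{Part I: Unstable lambda complexes}

\section{The unstable motivic lambda algebra}\label{sec:lambda}

\subsection{Review of the motivic lambda algebra}\label{ssec:review}

We recall what we need from \cite[Section 2]{BCQ21}. Let $\ca_{\leq 1}\subset\ca$ be the left $\M$-span of the $\Sq^i$ for $i\geq 0$. Its dual is a ring, with product dual to the Cartan formula:
\[
\ca_{\leq 1}^\vee=\M[\tau_0,\xi_1]/(\tau_0^2+\xi_1\tau+\tau_0\xi_1\rho).
\]
Here $\tau_0^\epsilon\xi_1^n$ is dual to $\Sq^{2n+\epsilon}$. The displayed scalars give the right $\M$-module structure. On the left, $\M_0$ acts in the same way and $\tau$ acts as $\tau+\tau_0\rho$.

The elements $\lambda_{2n+\epsilon-1}=\tau_0^\epsilon\xi_1^n\neq 1$ span a subbimodule $\Lambda[1]$. The motivic lambda algebra $\Lambda=\Lambda^F=\bigoplus_f\Lambda[f]$ is a differential graded algebra generated by $\Lambda[1]$. It is free as a right $\M$-module on the coadmissible monomials $\lambda_I$, so each $\Lambda[f]$ is a shift of a proper module. In the grading (stem, filtration, weight) we have $|\lambda_i|=(i,1,\ceil{i/2})$. The differential satisfies
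\[
\delta(\M_0)=0,\qquad\delta(\tau)=\lambda_0\rho,\qquad\delta(\lambda_n)=\sum_{1\leq r\leq n/2}\tbinom{n-r}{r}\lambda_{n-r}\lambda_{r-1}.
\]

Let $V$ be a proper module whose dual is an $\ca$-module, and let $N$ be any $\ca$-module. The Koszul complex $V\otimes\Lambda\mathbin{\widehat\otimes}N$ is a quotient of the normalized cobar complex of the pair. The quotient map restricts each factor of $\ca^\vee$ to $\ca_{\leq 1}$ and then multiplies in $\Lambda$. For $x\in V\otimes\Lambda$ and $y\in N$, the differential is
\[
\delta(x\otimes y)=\delta(x)\otimes y+\sum_{r\geq 0}x\lambda_r\otimes\Sq^{r+1}y.
\]

\subsection{The modules \texorpdfstring{$\Lambda(a,b)$}{Lambda(a,b)}}

Put $\gamma=\tau_0+\xi_1\rho\in\ca_{\leq 1}^\vee$. This element has weight $0$ and satisfies
\begin{equation}\label{eq:gamma}
\tau_0\gamma=\xi_1\tau,\qquad(\tau+\tau_0\rho)\gamma=\tau_0\tau.
\end{equation}

\begin{definition}\label{def:lambda}
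For $w\geq 1$ and $i\geq 0$, define $\lambda_i^{(w)}\in\Lambda[1]$ by
\[
\lambda_i^{(w)}=\begin{cases}\lambda_i&\text{if }i\leq 2w-1,\\ \xi_1^w\gamma^{\,i+1-2w}&\text{if }i\geq 2w-1.\end{cases}
\]
It has stem $i$ and weight $\min(\ceil{i/2},w)$. For $I=(i_1,\ldots,i_f)$, put
\[
\lambda_I^{(b)}=\lambda_{i_1}^{(w_0)}\cdots\lambda_{i_f}^{(w_{f-1})},\qquad w_0=b,\qquad w_r=w_{r-1}+\min(\ceil{i_r/2},w_{r-1}).
\]
Let $\Lb(a,b)\subset\Lambda$ be the right $\M$-span of the $\lambda_I^{(b)}$, where $I$ is either empty or coadmissible with $i_1<a$. The \emph{unstable motivic lambda algebra} $\Lambda(a,b)$ is the part of $\Lb(a,b)$ in weights at least $-b$.
\tqed
\end{definition}

\begin{lemma}\label{lem:basis}
The module $\Lb(a,b)$ is free on the stated monomials. If $a\leq 2b+1$, it is a direct summand of $\Lambda$. If $a\leq 2b$, these monomials satisfy $\lambda_I^{(b)}=\lambda_I$.
\end{lemma}

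\begin{proof}
Modulo $\fk$, the element $\tau$ is central and $\gamma=\tau_0$, so
\begin{equation}\label{eq:modk}
\lambda_i^{(w)}\equiv\lambda_i\tau^{\max(\ceil{i/2}-w,0)}\pmod\fk.
\end{equation}
Hence the $\lambda_I^{(b)}$ are independent modulo $\fk$, and therefore independent.

Let $\epsilon\in\{0,1\}$ and suppose that $i_r\leq 2w_{r-1}-\epsilon$. Then $w_r=w_{r-1}+\ceil{i_r/2}$, and $i_{r+1}\leq 2i_r\leq 2w_r-\epsilon$. If $a\leq 2b+1$, induction with $\epsilon=0$ gives $\lambda_I^{(b)}\equiv\lambda_I$ modulo $\fk$, so these elements are part of a basis of $\Lambda$. If $a\leq 2b$, induction with $\epsilon=1$ gives equality.
\end{proof}

\subsection{First examples}

\begin{example}\label{ex:truncate}
By the formula for $\delta(\tau^n)$ in \cite[Section 2.4]{BCQ21}, the element $\delta(\tau^{b+1})$ contains the term $\lambda_{2b}\rho^{2b+1}$. Over $\R$, therefore, $\Lb(2b,b)$ is not a subcomplex. The offending element $\tau^{b+1}$ does not belong to $\Lambda(2b,b)$.
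\tqed
\end{example}

\begin{example}\label{ex:whitehead}
We have
\[
\lambda_2^{(1)}=\lambda_2+\lambda_3\rho,\qquad\lambda_3^{(1)}=\lambda_3\tau+\lambda_4\rho+\lambda_5\rho^2,\qquad\lambda_4^{(2)}=\lambda_4+\lambda_5\rho.
\]
Direct computation gives
\[
\delta\lambda_2^{(1)}=\lambda_1\lambda_0,\qquad\delta\lambda_3^{(1)}=\lambda_2^{(1)}\lambda_1\rho,\qquad\delta\lambda_4^{(2)}=\lambda_3(\lambda_0+\lambda_1\rho)+\lambda_2\lambda_1.
\]
These lie in $\Lambda(2,1)$, $\Lambda(3,1)$ and $\Lambda(4,2)$ respectively.
\tqed
\end{example}

\section{Weighted unstable algebras}\label{sec:weighted}

In this section, Steenrod squares are classical and algebras have no unit.

\subsection{Weights}

A \emph{weighted vector space} is a positively graded $\F_2$-vector space with an exhaustive filtration $W_0\subset W_1\subset\cdots$. Maps preserve the degree and the filtration. We write $\wt(x)$ for the least $w$ with $x\in W_w$, and we always use bases that lift a basis of the associated graded $\gr$. A weighted vector space is \emph{proper} if its basis elements satisfy $|x|\geq 2\wt(x)$. Put
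\[
\phi_i(w)=w+\min(\floor{i/2},w),\qquad\phi_I=\phi_{i_1}\circ\cdots\circ\phi_{i_k}\quad\text{for }\Sq^I=\Sq^{i_1}\cdots\Sq^{i_k}.
\]

\begin{definition}
A \emph{weighted unstable module} is an unstable module with a weight filtration such that $\Sq^iW_w\subset W_{\phi_i(w)}$. A \emph{weighted unstable algebra} is an unstable algebra with such a filtration which also satisfies $W_wW_{w'}\subset W_{w+w'}$. It is \emph{polynomial} if $\gr$ is the augmentation ideal of a polynomial algebra.
\tqed
\end{definition}

\begin{lemma}\label{lem:free}
Let $V$ be a weighted vector space and $M$ a weighted unstable module.
\begin{enumerate}
\item The free weighted unstable module $\sL V$ has a basis consisting of the $\Sq^Ix$, where $x$ is a basis element of $V$ and $I$ is admissible of excess at most $|x|$. The weight of $\Sq^Ix$ is $\phi_I(\wt x)$.
\item The free weighted unstable algebra $\sU M$ has a basis consisting of the squarefree monomials in a basis of $M$. The weight of a monomial is the sum of the weights of its factors.
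\item If $V$ is proper, then $\sT V=\sU\sL V$ is proper, and is polynomial on the $\Sq^Ix$ of excess less than $|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Without weights these descriptions are classical. It is enough to check that the stated filtrations satisfy the axioms, as the universal properties are then clear.

(1) Each $\phi_i$ is increasing. So it suffices to show that $\phi_{i+j-k}\phi_k\leq\phi_i\phi_j$ whenever $\Sq^{i+j-k}\Sq^k$ occurs in the Adem relation for $\Sq^i\Sq^j$. We have
\[
\phi_i\phi_j(w)=\min\bigl\{w+\floor{i/2}+\floor{j/2},\ 2w+\floor{i/2},\ 2w+2\floor{j/2},\ 4w\bigr\}.
\]
Certainly $\phi_{i+j-k}\phi_k(w)\leq 4w$. It is also at most $2w+2\floor{k/2}$, which is bounded by the two middle terms because $k\leq i/2<j$. Finally,
\[
\floor{(i+j-k)/2}+\floor{k/2}\leq\floor{i/2}+\floor{j/2}
\]
unless $i$ and $j$ are odd and $k$ is even. In that case the coefficient $\binom{j-1-k}{i-2k}$ is even.

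(2) The element $x^2=\Sq^{|x|}x$ of $M$ has weight at most $2\wt(x)$. So a monomial can be rewritten in terms of squarefree ones without increasing its weight, and the filtration is multiplicative. Compatibility with the squares follows from the Cartan formula and the inequality $\phi_i(w)+\phi_j(w')\leq\phi_{i+j}(w+w')$.

(3) The inequality $|y|\geq 2\wt(y)$ passes from $y$ to $\Sq^iy$. When it holds for a basis element $y$ of $\sL V$, the basis element $y^2=\Sq^{|y|}y$ has weight exactly $2\wt(y)$.
\end{proof}

Write $QA$ for the indecomposables of $A$, and put $\sQ V=Q\sT V$. This has a basis consisting of the $\Sq^Ix$ of excess less than $|x|$, so $\sQ\Sigma=\Sigma\sL$. Each of $\sT$, $\sL$ and $\sQ$ is a monad on weighted vector spaces. The $\sQ$-algebras are the weighted unstable modules in which $\Sq^{|x|}x=0$ for all $x$.

\subsection{Reduction to modules}

For a $\sT$-algebra $A$, let $B^{\sT}(A)$ be the bar construction with $B^{\sT}_k(A)=\sT^kA$. Its face $d_0$ is the projection of $\sT(\sT^{k-1}A)$ onto the generators $\sT^{k-1}A$. The other faces come from the monad and its action on $A$. Define $B^{\sL}$ and $B^{\sQ}$ in the same way. In all three cases, the bar construction of the free object on $V$ contracts onto $V$.

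Call a map of simplicial weighted vector spaces an \emph{equivalence} if it is a quasiisomorphism on each $W_w$, or equivalently on $\gr$. The Rees construction identifies weighted vector spaces with free graded $\F_2[\tau]$-modules. An equivalence is therefore a simplicial homotopy equivalence, and is preserved by any functor of weighted vector spaces applied levelwise.

\begin{proposition}\label{prop:linearize}
The following natural maps are equivalences.
\begin{enumerate}
\item $B^{\sL}(M)\to B^{\sT}(\sU M)$, for any weighted unstable module $M$.
\item $B^{\sT}(A)\to B^{\sQ}(QA)$, for any proper polynomial weighted unstable algebra $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both statements hold for free objects, where the two sides contract onto the generators. In general, use the equivalences
\[
M_\bullet=\sL^{\bullet+1}M\to M,\qquad A_\bullet=\sT^{\bullet+1}A\to A.
\]
Each level of a bar construction is a functor of the underlying weighted vector space. By the usual bisimplicial argument, it therefore suffices to show that $\sU M_\bullet\to\sU M$ and $QA_\bullet\to QA$ are equivalences.

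Filter $\sU M$ by the number of factors. By Lemma \ref{lem:free}(2), the subquotients are naturally the exterior powers of $M$, as weighted vector spaces. Exterior powers preserve equivalences, which proves (1).

By Lemma \ref{lem:free}(3), $\gr A_\bullet\to\gr A$ is a simplicial resolution of a polynomial algebra by polynomial algebras. It induces a quasiisomorphism on indecomposables, because both sides compute Andr\'e--Quillen homology \cite{Qui70}. Since $Q\gr=\gr Q$ for polynomial weighted algebras, this proves (2).
\end{proof}

\subsection{Koszulity}\label{ssec:koszul}

Fix a $\sQ$-algebra $M$ of finite type, with a basis. Let $B$ be the normalized chain complex of $\gr B^{\sQ}(M)$. A \emph{word} of length $l$ is a sequence $(x;j_1,\ldots,j_l)$, where $x$ is a basis element of $M$ and
\begin{equation}\label{eq:word}
1\leq j_r<|x|+j_1+\cdots+j_{r-1}\qquad\text{for all }r.
\end{equation}
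We think of $\Sq^{j_1}$ as being applied first. Call a position $r<l$ \emph{admissible} if $j_{r+1}\geq 2j_r$. Then $B_k$ has a basis consisting of the words cut into $k$ nonempty blocks, in such a way that every inadmissible position is cut.

A word is \emph{coadmissible} if it has no admissible position. Given the inequalities $j_{r+1}<2j_r$, the upper bounds in \eqref{eq:word} all follow from $j_1<|x|$.

Let $B_k^1\subset B_k$ be spanned by the words of length $k$, cut at every position, and put
\[
\cK_k=\{z\in B_k^1: dz\in B^1_{k-1}\}.
\]

\begin{proposition}\label{prop:koszul}
The inclusion $\cK\subset B$ is a quasiisomorphism. Moreover, every nonzero element of $\cK_k$ has a nonzero coefficient on some coadmissible word.
\end{proposition}

\begin{proof}
This is Priddy's argument. Order words first by length, then by $x$, and then lexicographically. There are finitely many in each degree.

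The face which acts on $M$ lowers the length. Removing a cut at an inadmissible position produces only smaller words, by the Adem relations. Removing a cut at an admissible position produces the same word with one cut fewer. This term has the same weight as before, and so it survives in $\gr$.

Thus the order filters $B$. The subquotient belonging to a word is the chain complex of the cube of subsets of its admissible positions, which is acyclic unless the word is coadmissible. It follows that the length $l$ subquotient of $B$ has homology only in degree $l$, where it is $\cK_l$. The spectral sequence of the length filtration now gives the first claim.

For the second, consider the largest word occurring in $z\in\cK_k$. If it had an admissible position, then $dz$ would contain the basis element obtained by removing that cut. This element does not lie in $B^1_{k-1}$, a contradiction.
\end{proof}

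\section*{Part II: The unstable motivic Adams spectral sequence}

\section{Motivic Eilenberg--Mac Lane spaces}\label{sec:em}

\subsection{Preliminaries}

Call a pointed motivic space $Z$ \emph{Tate} if $H\F_2\wedge Z$ is a sum of modules $\Sigma^{m,w}H\F_2$, finitely many in each dimension. Call it \emph{proper} if moreover $H_{*,*}Z$ is a proper module. Write $K(m,w)=\Omega^\infty\Sigma^{m,w}H\F_2$. These spaces are compatible with extension of the base field \cite[Section 2]{HKO17}. Our main input is the following.

\begin{thm}[{Voevodsky \cite[Section 3]{Voe10}, Hoyois--Kelly--{\O}stv{\ae}r \cite[Section 3]{HKO17}}]\label{thm:voevodsky}
If $m\geq 2w$, then $H\F_2\wedge K(m,w)$ is a sum of modules $\Sigma^{p,q}H\F_2$ with $p\geq 2q$ and $q\geq w$.
\qed
\end{thm}

Over $\overline F$, the \'etale sheafification of $K(m,w)$ is the constant sheaf on the classical space $K(\Z/2,m)$. The two therefore have the same \'etale cohomology. In particular, the above sum has finitely many terms in each dimension, and none below dimension $m$.

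For a proper module $V$, let $K(V)$ be the infinite loop space of the corresponding $H\F_2$-module, so that $K(V)\simeq\prod_eK(m_e,w_e)$. By the K\"unneth theorem, $K(V)$ is proper. We obtain a functor
\[
G(V)=H_{*,*}K(V)
\]
on proper modules. It comes with a natural stabilization map $G(V)\to V\otimes\ca^\vee$, and hence a counit $G(V)\to V$.

\subsection{Algebraically closed fields}

In this subsection $F$ is algebraically closed. If $Z$ is Tate, then $H^{n,w}(Z)$ injects into $H^n_\et(Z)$. Write $W_w$ for the image. Then $H^{*,*}(Z)$ is the Rees module of this filtration, and $H^{*,*}(Z)/\tau=\gr H^*_\et(Z)$.

\begin{lemma}\label{lem:weighted}
If $Z$ is Tate and $H^0_\et(Z)=0$, then $H^*_\et(Z)$ is a weighted unstable algebra.
\end{lemma}

\begin{proof}
The filtration is clearly multiplicative. The motivic squares commute with $\tau$, so they induce stable operations on \'etale cohomology. By the Cartan formula, these agree with the usual squares on products of classes of degree $1$, and hence in general. This gives $\Sq^iW_w\subset W_{w+\floor{i/2}}$.

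Let $\mathcal C$ be the derived pushforward of $\Z/2$ from the \'etale to the Nisnevich site. It is a sheaf of $E_\infty$-algebras, and this structure defines the usual squares. By the Beilinson--Lichtenbaum theorem \cite{Voe03b}, the motivic complex $\Z/2(w)$ is the truncation $\mathcal C^{\leq w}$. The source of the multiplication $(\mathcal C^{\leq w})^{\otimes 2}_{h\Sigma_2}\to\mathcal C$ lies in cohomological degrees at most $2w$, so this map lifts to $\mathcal C^{\leq 2w}$. Hence $\Sq^iW_w\subset W_{2w}$.
\end{proof}

The second bound comes from the simplicial operations studied in \cite{BJ15,GW19}. We next show that the two bounds together are sharp. Consider the canonical classes
\[
x_0\in H^{1,0}(\R P^\infty),\qquad x_1\in H^{1,1}(B\mu_2),\qquad x_2\in H^{2,1}(\PP^\infty),
\]
where $\R P^\infty$ is the constant motivic space and $B\mu_2=K(1,1)$. Over any field, a \emph{test class} is an external product of copies of these classes. It lives on a product of these spaces, which is Tate \cite[Section 6]{Voe03a}. Monomials form a basis of the \'etale cohomology of this product, and $x_0^j$, $x_1^j$, $x_2^j$ have weights $0$, $\ceil{j/2}$, $j$.

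\begin{lemma}\label{lem:detect}
Let $w\geq 1$ and $m\geq 2w-1$. Let $\theta$ be a nonzero homogeneous sum of admissible monomials $\Sq^I$, all of excess at most $m$ and all with $\phi_I(w)=q$. Then there is a test class $y$ of bidegree $(m,w)$ with $\wt(\theta y)=q$.
\end{lemma}

\begin{proof}
To an admissible sequence $I$ attach the integers $r_s=i_s-2i_{s+1}$ for $s\geq 1$, whose sum is the excess. Choose the monomial $\Sq^I$ in $\theta$ for which $(r_1,r_2,\ldots)$ is largest in the lexicographic order from the right. By \cite[Lemma 8]{Mil58}, $\theta$ pairs nontrivially with the element $\zeta=\prod_s\zeta_s^{r_s}$ of the classical dual Steenrod algebra, where the $\zeta_s$ are Milnor's generators.

Take $m$ letters. Give $r_s$ of them \emph{level} $s$ for each $s\geq 1$, and give the rest level $0$. Group the letters of each positive level into pairs, leaving at most one single letter. Call the pairs and singles \emph{blocks}. A pair of level $s$ has \emph{value} $2^s$, and a single of level $s$ has value $\ceil{2^{s-1}}$. For $s\geq 1$, the number of blocks of value $2^s$ is $n_s=\floor{r_s/2}+(r_{s+1}\bmod 2)$. From $i_s=\sum_{j\geq s}2^{j-s}r_j$ we obtain
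\begin{equation}\label{eq:blocks}
\floor{i_s/2}=\sum_{j\geq s}2^{j-s}n_j.
\end{equation}

We now choose $w$ blocks. Put $N=\sum_{s\geq 1}n_s$. If $N\geq w$, choose $w$ blocks of largest value. Otherwise, choose all $N$ blocks of value at least $2$. This leaves at least $m-2N\geq w-N$ letters, each of level $0$ or $1$. Choose $w-N$ of these as singles of value $1$.

Let $y$ have a factor $x_2$ for each chosen pair, a factor $x_1$ for each chosen single, and a factor $x_0$ for each remaining letter. It has bidegree $(m,w)$. Let $\mu$ be the monomial obtained by raising each factor of level $s$ to the power $2^s$. The coaction sends a class $x$ of degree $1$ to $\sum x^{2^s}\zeta_s$, and sends $x_2$ to $\sum x_2^{2^s}\zeta_s^2$. So the coefficient of $\mu$ in $\theta y$ is $\langle\theta,\zeta\rangle=1$.

The weight of $\mu$ is the total value of the chosen blocks. Let $2^p$ be the least value of a chosen block. All blocks of larger value were chosen, so \eqref{eq:blocks} gives
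\[
\wt(\mu)=2^pw+\sum_{s>p}n_s(2^s-2^p)=2^p\Bigl(w+\sum_{s>p}\floor{i_s/2}\Bigr)\geq\phi_I(w).
\]
For the last step, use $\phi_{i_s}(u)\leq u+\floor{i_s/2}$ when $s>p$, and $\phi_{i_s}(u)\leq 2u$ when $s\leq p$. Thus $\wt(\theta y)\geq q$. The reverse inequality follows from Lemma \ref{lem:weighted}.
\end{proof}

For a proper module $V$, let $V^*$ be the weighted vector space whose Rees module is the dual of $V/\fk$. It has one basis element of degree $m_e$ and weight $w_e$ for each generator $e$.

\begin{proposition}\label{prop:em}
The natural map $\sT(V^*)\to H^*_\et K(V)$ is an isomorphism of weighted unstable algebras.
\end{proposition}

\begin{proof}
By the K\"unneth theorem, we may assume that $V^*$ has a single basis element $\iota$, of degree $m$ and weight $w$. The map is bijective by Serre's computation of $H^*K(\Z/2,m)$. So it suffices to show that it is injective on $\gr$.

After adjoining units, the map on $\gr$ is a map of connected Hopf algebras. Its source is polynomial on primitive generators. The primitives of the source are therefore spanned by the iterated squares of these generators, which are the $\Sq^I\iota$ of excess at most $m$. Lemma \ref{lem:detect} shows that the map is injective on their span. A map of connected coalgebras which is injective on primitives is injective \cite[Proposition 3.9]{MM65}.
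\end{proof}

\begin{remark}
Descriptions of this kind go back to Voevodsky's analysis of symmetric powers \cite{Voe10}. In characteristic zero, Bachmann and Hopkins have described the homology of motivic Eilenberg--Mac Lane spaces modulo $\tau$ in terms of Hopf algebras; see the introduction of \cite{BH26}. We have included a proof because we need both the explicit basis and the test classes.
\tqed
\end{remark}

\subsection{General fields}

Now let $F$ be arbitrary. By Proposition \ref{prop:em} and base change, $G(V)/\fm$ is dual to $\gr\sT(V^*)$. Lifting generators and applying Nakayama's lemma, we find that the cohomology of $K(V)$ is polynomial over $\M$.

It follows that the module of primitives $G'(V)\subset G(V)$ is a direct summand, and that $G'(V)/\fm$ is dual to $\gr\sQ(V^*)$. The functor $G'$ preserves direct sums, so it is additive. The counit $G'(V)\to V$ is surjective, and we write $\Gamma(V)$ for its kernel. Let $\Gamma_1(V)$ be the image of the natural map
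\[
\Gamma(V)\to V\otimes\Lambda[1]
\]
obtained from stabilization and restriction to $\ca_{\leq 1}$. The next proposition is where the elements $\lambda_i^{(w)}$ come from.

\begin{proposition}\label{prop:image}
The module $\Gamma_1(V)$ is proper, with basis $e\otimes\lambda_i^{(w_e)}$ for $0\leq i<m_e-1$. Modulo $\fm$, the coefficient of $e\otimes\lambda_i^{(w_e)}$ is given by pairing with $\Sq^{i+1}e^*\in\gr\sQ(V^*)$.
\end{proposition}

\begin{proof}
We may assume that $V$ has one generator, of bidegree $(a+1,w)$. A test class $y$ of bidegree $(a,w)$ on a space $Z$ defines a map $\Sigma Z\to K(V)$. Since $\Sigma Z$ is a suspension, its homology maps into $G'(V)$. By Lemma \ref{lem:detect}, the maps $\gr\sQ(V^*)\to\gr H^*_\et(\Sigma Z)$ are jointly injective. Dualizing and applying Nakayama's lemma, we see that the images of the modules $H_{*,*}\Sigma Z$ generate $G'(V)$.

The image of $G'(V)$ in $\ca_{\leq 1}^\vee$ is therefore spanned by the coefficients, in the monomial basis, of the total squares
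\[
\Sq(y)=\sum_{n,\epsilon}\Sq^{2n+\epsilon}(y)\,\tau_0^\epsilon\xi_1^n
\]
of these test classes. The total square is multiplicative, and we have
\[
\Sq(x_2)=x_2+x_2^2\xi_1,\qquad\Sq(x_1)=x_1+(\Sq^1x_1)\tau_0,\qquad\Sq(x_0)=x_0+x_0^2\gamma.
\]
The first two formulas are standard. For the third, apply the second to the class $\tau x_0\in H^{1,1}$, which satisfies $\Sq^1(\tau x_0)=\rho x_0+\tau x_0^2$. This gives
\[
(\tau+\tau_0\rho)\Sq(x_0)=(\tau+\tau_0\rho)x_0+\tau_0\tau x_0^2.
\]
Now use \eqref{eq:gamma} and cancel $\tau+\tau_0\rho$, which is not a zero divisor because it is congruent to $\tau$ modulo $\fk$.

Suppose that $y$ has $\beta$ factors $x_2$. It then has $w-\beta$ factors $x_1$ and $a-w-\beta$ factors $x_0$. So the nonzero coefficients of $\Sq(y)$ are monomials
\begin{equation}\label{eq:monomials}
\tau_0^i\xi_1^j\gamma^k,\qquad i+j\leq w,\quad j+k\leq a-w.
\end{equation}
Let $S$ be the span of $1$ and the $\lambda_i^{(w)}$ with $0\leq i<a$. That is, $S$ is spanned by the $\tau_0^\epsilon\xi_1^j$ with $\epsilon\in\{0,1\}$ and $j<w$, together with the $\xi_1^w\gamma^k$ with $0\leq k\leq a-2w$. The former occur as coefficients for $\beta=w-1$, and the latter for $\beta=w$.

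Conversely, we show by induction on $k$ that every monomial \eqref{eq:monomials} lies in $S$. If $k=0$ and $i\geq 1$, repeated use of $\tau_0^2=\xi_1\tau+\tau_0\xi_1\rho$ leaves only terms $\tau_0^\epsilon\xi_1^{j'}$ with $j'<w$. If $i=k=0$, or if $j=w$, the monomial is one of the generators of $S$. In the remaining cases $k\geq 1$, and either $i\geq 1$ or $i+j<w$. Substitute $\tau_0\gamma=\xi_1\tau$ in the first case and $\gamma=\tau_0+\xi_1\rho$ in the second. Either substitution lowers $k$ and preserves the inequalities in \eqref{eq:monomials}.

Thus $G'(V)$ has image $S$, and $\Gamma(V)$ has image $S\cap\Lambda[1]$. The stated generators are independent by \eqref{eq:modk}. For the last claim we may work over $\overline F$. By Proposition \ref{prop:em}, the motivic class $\Sq^{i+1}e^*$ is $\tau^{\max(\ceil{i/2}-w,0)}$ times the basis element of the same name. This is the power of $\tau$ that appears in \eqref{eq:modk}.
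\end{proof}

\section{The \texorpdfstring{$E_2$}{E2}-page}\label{sec:e2}

\subsection{The unstable cobar complex}

Let $R$ be the monad $\Omega^\infty(H\F_2\wedge\Sigma^\infty(-))$ on pointed motivic spaces. The Bousfield--Kan completion of $X$ is $\widehat X=\Tot R^{\bullet+1}X$. If $X$ is proper, then by induction
\[
R^{k+1}X\simeq K(G^kH_{*,*}X).
\]
Fix a pointed motivic space $Y$ and an \emph{internal degree} $t\geq 1$. For a proper module $V$, put
\[
V[Y]=\pi_t\Map_*(Y,K(V))=\prod_eH^{m_e-t,w_e}(Y).
\]
If $Y=\Gm^{\wedge v}$, this is the part of $V$ in bidegree $(t+v,v)$. The $E_2$-page of the homotopy spectral sequence for $\Map_*(Y,R^{\bullet+1}X)$ is the cohomology of the cosimplicial group
\[
C^k(X;Y)=(G^kH_{*,*}X)[Y].
\]
All of its structure maps are induced by maps of modules, except for the coface $d^0$.

Filter $V[Y]$ by letting $\mathcal F^p$ consist of the elements whose components vanish for $m_e+w_e<p$. This filtration is complete and is preserved by maps of modules. Its associated graded is the product of the groups $(V/\fm)_{m,w}\otimes H^{m-t,w}(Y)$.

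\begin{lemma}\label{lem:filter}
The differential on $C(X;Y)$ preserves this filtration. On the associated graded it is $\bar d\otimes 1$, where $(G^\bullet H_{*,*}X/\fm,\bar d)$ is the complex dual to $\gr B^{\sT}(H^*_\et X_{\overline F})$.
\end{lemma}

\begin{proof}
Work first over $\overline F$. For a proper space $Z$, the unit $Z\to RZ$ induces the structure map $\sT H^*_\et Z\to H^*_\et Z$. For a map $g$ of proper spaces, $Rg$ induces $\sT(g^*)$. Both claims hold because the maps in question are maps of unstable algebras which agree on generators. This identifies the cofaces other than $d^0$ modulo $\fm$.

The coface $d^0$ composes a map $\psi\colon\Sigma^tY\to K(V)$ with the unit $K(V)\to RK(V)$. Suppose that $\psi\in\mathcal F^p$. Then $\psi$ factors through $K(V')$, where $V'$ is spanned by the generators with $m_e+w_e\geq p$. By Proposition \ref{prop:em}, all generators of $G(V')$ also have $m+w\geq p$, and the counit identifies those with $m+w=p$ with the corresponding generators of $V'$. So $d^0\psi\in\mathcal F^p$. Its leading term is the image of that of $\psi$ under the map dual to the projection $\gr\sT(V^*)\to\gr V^*$.
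\end{proof}

The lemma also describes any subcomplex of the form $V^\bullet[Y]$, where each $V^k\subset G^kH_{*,*}X$ is a summand. By completeness, such a complex is acyclic if $V^\bullet/\fm$ is. Likewise, a cochain map between such complexes which is induced by maps of modules is a quasiisomorphism if it is one modulo $\fm$.

\subsection{The primitive subcomplex}

In this subsection and the next, $Z$ is either a proper sphere or a proper space whose cohomology is polynomial over $\M$. In both cases, the reduced diagonal $\Delta\colon H_{*,*}Z\to H_{*,*}Z\otimes H_{*,*}Z$ maps onto a direct summand. Write $V=PH_{*,*}Z$ for its kernel, which is then also a summand.

\begin{lemma}
The groups $C'^k(Z;Y)=(G'^kV)[Y]$ form a cosimplicial subgroup of $C(Z;Y)$. Its reduction modulo $\fm$ is dual to $\gr B^{\sQ}(QH^*_\et Z_{\overline F})$.
\end{lemma}

\begin{proof}
The unit induces a map of coalgebras $\eta\colon H_{*,*}Z\to GH_{*,*}Z$, so $\eta(V)\subset G'H_{*,*}Z$. Naturality with respect to the map $Z\to Z\wedge Z$ shows that $G'(\Delta)$ kills $\eta(V)$. Since $G'$ is additive, the kernel of $G'(\Delta)$ is $G'V$. Hence $\eta(V)\subset G'V$.

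Applying this to $Z$ and to the spaces $K(G'^jV)$ shows that the cofaces other than $d^0$ preserve $C'$. The codegeneracies do so by naturality of the counit. Finally, $d^0$ preserves $C'$ because the reduced diagonal of $\Sigma^tY$ is null. The last claim follows from Lemma \ref{lem:filter}.
\end{proof}

\begin{proposition}\label{prop:primitive}
\leavevmode
\begin{enumerate}
\item If $Z$ has polynomial cohomology, then the inclusion $C'(Z;Y)\subset C(Z;Y)$ is a quasiisomorphism.
\item If $a\geq 2b\geq 2$, then suspension induces a quasiisomorphism
\[
C(S^{a,b};Y)\to C'(S^{a+1,b};Y)
\]
which raises the internal degree by $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Modulo $\fm$, the map in (1) is dual to $\gr$ of the map in Proposition \ref{prop:linearize}(2).

The map in (2) comes from the cosimplicial map $R^{\bullet+1}X\to\Omega R^{\bullet+1}\Sigma X$. It is obtained by iterating the homology suspension $\Sigma G(V)\to G(\Sigma V)$, which lands in $G'(\Sigma V)$. Let $M$ be the weighted unstable module with one basis element, of degree $a$ and weight $b$, so that $H^*_\et S^{a,b}=\sU M$. Modulo $\fm$, our map is dual to $\gr$ of
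\[
\Sigma^{-1}B^{\sQ}(\Sigma M)=B^{\sL}(M)\to B^{\sT}(\sU M).
\]
This is an equivalence by Proposition \ref{prop:linearize}(1).
\end{proof}

\subsection{Comparison with the lambda algebra}

The normalized complex of $C'(Z;Y)$ is $(\Gamma^\bullet V)[Y]$. The counit $\Sigma^\infty\Omega^\infty\to\mathrm{id}$ maps $R^{\bullet+1}Z$ to the infinite loop space of the stable Adams resolution of $Z$. This gives a cochain map from $(\Gamma^\bullet V)[Y]$ to the stable cobar complex of $V$, and so to the Koszul complex of Section \ref{ssec:review}. We call the composite $\Phi$. It is induced by the maps of modules
\[
\Phi\colon\Gamma^kV\twoheadrightarrow\Gamma_1^kV\to V\otimes\Lambda[1]^{\otimes k}\to V\otimes\Lambda[k].
\]
Choose a basis of $V$, and put
\[
\Lambda(V)=\bigoplus_ee\otimes\Lb(m_e-1,w_e)\subset V\otimes\Lambda.
\]

\begin{thm}\label{thm:compare}
The image of $\Phi\colon\Gamma^\bullet V\to V\otimes\Lambda$ is $\Lambda(V)$. Suppose moreover that $Y=\Gm^{\wedge v}$ for some $v\geq 0$, or that $m_e\leq 2w_e+2$ for all $e$. Then $\Lambda(V)[Y]$ is a subcomplex of the Koszul complex, and
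\[
\Phi\colon(\Gamma^\bullet V)[Y]\to\Lambda(V)[Y]
\]
is a quasiisomorphism.
\end{thm}

\begin{proof}
We use the notation of Section \ref{ssec:koszul} with $M=V^*$, so that $\Gamma^\bullet V/\fm$ is dual to $B$. By Proposition \ref{prop:image}, the module $\Gamma_1^kV$ has a basis indexed by the words $(e^*;j_1,\ldots,j_k)$. Modulo $\fm$, this basis is dual to the basis of $B_k^1$. The basis element belonging to a word maps to $e\otimes\lambda_I^{(w_e)}$, where $i_r=j_r-1$. In particular, the coadmissible words map to the basis of $\Lambda(V)$ given by Lemma \ref{lem:basis}.

Let $J^k$ be the kernel of the split surjection $\Gamma^kV\to\Gamma_1^kV$. Then $J^k/\fm$ is the annihilator of $B_k^1$. So the annihilator of $\cK_k$ is
\[
\cK_k^\perp=J^k/\fm+\bar d(J^{k-1}/\fm).
\]
Let $D^k$ be the kernel of $\Phi$ on $\Gamma^kV$. It is a submodule containing $J^k$. A basis element $x$ of $J^{k-1}$, of bidegree $(m,w)$, may be viewed as a cochain for $Y=\Gm^{\wedge w}$ in internal degree $m-w\geq 1$. Thus $dx\in\Gamma^kV$ is defined. It lies in $D^k$ because $\Phi$ is a cochain map, and it reduces to $\bar dx$ by Lemma \ref{lem:filter}. Hence the image of $D^k$ in $\Gamma^kV/\fm$ contains $\cK_k^\perp$.

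By the second claim of Proposition \ref{prop:koszul}, the quotient of $\Gamma^kV/\fm$ by $\cK_k^\perp$ is spanned by lifts of the coadmissible words. By Nakayama's lemma, $\Gamma^kV$ is generated by $D^k$ and such lifts. This proves that the image of $\Phi$ is $\Lambda(V)$.

Since $\Lambda(V)$ is free, $D^k$ is a summand. The coadmissible words remain independent in $\Lambda(V)/\fm$, so $D^k/\fm$ is no larger than $\cK_k^\perp$. Thus $D^\bullet/\fm=\cK^\perp$, and this complex is acyclic by the first claim of Proposition \ref{prop:koszul}.

Under either hypothesis, $\Lambda(V)[Y]$ injects into the Koszul complex. This is clear for $Y=\Gm^{\wedge v}$, and in the other case $\Lambda(V)$ is a summand by Lemma \ref{lem:basis}. So $\Lambda(V)[Y]$ is the image of the cochain map $\Phi$, and $D^\bullet[Y]$ is its kernel. In particular both are complexes, and the kernel is acyclic by Lemma \ref{lem:filter}.
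\end{proof}

\subsection{The spectral sequence}

We first treat $\BSL_n$, which is proper with cohomology polynomial on the Chern classes $c_2,\ldots,c_n$. Let $V_n$ be its module of primitives, with the dual basis $e_2,\ldots,e_n$. Here $|e_j|=(2j,j)$.

\begin{thm}\label{thm:bsl}
For every $Y$, the $E_2$-page for $\Map_*(Y,\widehat{\BSL}_n)$ in positive internal degrees is the cohomology of $\Lambda(V_n)[Y]$. Here
\[
\Lambda(V_n)=\bigoplus_{j=2}^ne_j\otimes\Lb(2j-1,j),\qquad\delta(e_j)=\sum_{1\leq i<j/2}\tbinom{j-i-1}{i}e_{j-i}\otimes\lambda_{2i-1}.
\]
\end{thm}

\begin{proof}
Combine Proposition \ref{prop:primitive}(1) with Theorem \ref{thm:compare}. The formula for $\delta(e_j)$ holds because odd squares vanish on Chern classes, while $\Sq^{2i}c_k\equiv\binom{k-1}{i}c_{k+i}$ modulo decomposables.
\end{proof}

We now turn to spheres. For $a\geq 2b$, put $X^\bullet=R^{\bullet+1}S^{a,b}$. For $(a,b)=(2n-1,n)$, we use the fiber sequence $\A^n\setminus 0\to\BSL_{n-1}\to\BSL_n$ of \cite{Mor12}, and put
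\[
X^\bullet=\operatorname{fib}\bigl(R^{\bullet+1}\BSL_{n-1}\to R^{\bullet+1}\BSL_n\bigr).
\]
In both cases $X^\bullet$ is a cosimplicial space under $S^{a,b}$, and we write $\widehat S^{a,b}=\Tot X^\bullet$. Let $\Lambda(a,b;Y)=(\Sigma^{a,b}\Lb(a,b))[Y]$. In filtration $f$ and internal degree $t$, this is
\[
\prod_IH^{a+i_1+\cdots+i_f+f-t,\;w_f}(Y),
\]
where $I$ runs over the coadmissible sequences of length $f$ with $i_1<a$, and $w_f$ is as in Definition \ref{def:lambda}.

\begin{thm}\label{thm:main}
Let $(a,b)$ satisfy \eqref{eq:range}. Suppose that $Y=\Gm^{\wedge v}$ for some $v\geq 0$, or that $a\leq 2b+1$. Then $\Lambda(a,b;Y)$ is a subcomplex of the Koszul complex, and for $t\geq 1$ its cohomology is the $E_2$-page for $\Map_*(Y,X^\bullet)$, naturally in $Y$.

In particular, $\Lambda(a,b)\subset\Lambda$ is a subcomplex, and there is a spectral sequence
\[
E_2^{s,f,v}=H^{s-a,f,v-b}\Lambda(a,b)\Longrightarrow\pi_{s,v}\widehat S^{a,b},\qquad v\geq 0.
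\]
For $a\geq 2b$, suspension and stabilization are given on $E_2$-pages by the inclusions $\Lambda(a,b)\subset\Lambda(a+1,b)\subset\Lambda$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:compare} to $Z=S^{a+1,b}$. It shows that $\Lambda(a,b;Y)$ is a subcomplex, and is quasiisomorphic to $C'(S^{a+1,b};Y)$ in internal degree $t+1$.

If $a\geq 2b$, then Proposition \ref{prop:primitive}(2) identifies its cohomology with the $E_2$-page. Suspension commutes with stabilization, so the resulting quasiisomorphism is the map from the normalized complex of $C(S^{a,b};Y)$ to the stable Koszul complex. This also proves the last claim.

Now let $(a,b)=(2n-1,n)$. The map $H_{*,*}\BSL_{n-1}\to H_{*,*}\BSL_n$ is split injective, and remains so after applying $G^k$. Hence $\pi_t\Map_*(Y,X^\bullet)$ is the quotient $C(\BSL_n;Y)/C(\BSL_{n-1};Y)$ in internal degree $t+1$. The quasiisomorphisms in the proof of Theorem \ref{thm:bsl} are compatible with the inclusions from $n-1$ to $n$. They identify the cohomology of this quotient with that of $\Lambda(V_n)[Y]/\Lambda(V_{n-1})[Y]$, which is $\Lambda(2n-1,n;Y)$ in internal degree $t$.

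For $Y=\Gm^{\wedge v}$, the complex $\Lambda(a,b;Y)$ is the weight $v-b$ part of $\Lambda(a,b)$, and $t=s+f-v$. Nothing is lost by assuming $t\geq 1$, since every nonzero element has $s-v\geq a-b\geq 1$.
\end{proof}

Together with Lemma \ref{lem:basis}, this proves Theorems \ref{thmx:geometric} and \ref{thmx:main}.

\begin{remark}\label{rmk:convergence}
This is the homotopy spectral sequence of a tower. It converges completely to $\pi_{*,*}\widehat S^{a,b}$ as soon as the groups $E_r$ stabilize in each tridegree \cite[IX.5.4]{BK72}. This holds whenever $K^M_*(F)/2$ is finite in each degree, since $\Lambda(a,b)$ is then finite in each tridegree. Examples include algebraically closed fields, finite fields, $\mathbb Q_p$ and $\R$.
\tqed
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{The EHP sequence}

We begin with a motivic form of the classical composition pairing; compare \cite{Sin75}.

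\begin{lemma}\label{lem:composition}
Let $(a,b)$ and $(m,w)$ satisfy \eqref{eq:range}. If $y\in\Lb(a,b)$ has tridegree $(m-a-f,f,w-b)$, then $y\cdot\Lb(m,w)\subset\Lb(a,b)$.
\end{lemma}

\begin{proof}
Put $V=H_{*,*}S^{a+1,b}$ and $V'=H_{*,*}S^{m+1,w}$. By Theorem \ref{thm:compare}, $y$ lifts to $\Gamma^fV$, and such a lift is a map of proper modules $V'\to\Gamma^fV$. Applying $\Gamma^k$ gives a map $\Gamma^kV'\to\Gamma^{k+f}V$. By naturality of $\Gamma\to(-)\otimes\Lambda[1]$, it covers left multiplication by $y$. Now apply Theorem \ref{thm:compare} to both sides.
\end{proof}

\begin{thm}\label{thm:ehp}
For $(a,b)$ as in \eqref{eq:range}, there is a short exact sequence of complexes
\[
0\to\Lambda(a,b)\xrightarrow{E}\Lambda(a+1,b)\xrightarrow{H}\Lambda(2a+1,2b)\to 0,
\]
where $E$ is the inclusion and $H(\lambda_a^{(b)}x)=x$. The connecting map sends $x$ to $\delta(\lambda_a^{(b)})x$.
\end{thm}

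\begin{proof}
Since $a\geq 2b-1$, the element $\lambda_a^{(b)}$ has weight $b$. The basis of Lemma \ref{lem:basis} therefore gives
\[
\Lambda(a+1,b)=\Lambda(a,b)\oplus\lambda_a^{(b)}\Lambda(2a+1,2b).
\]
By the Leibniz rule, it remains to show that $\delta(\lambda_a^{(b)})x\in\Lambda(a,b)$ for all $x\in\Lambda(2a+1,2b)$.

By Theorem \ref{thm:main}, the element $y=\delta(\lambda_a^{(b)})$ lies in $\Lambda(a+1,b)$. It has tridegree $(a-1,2,b)$. The coefficient of $\lambda_a^{(b)}\lambda_j^{(2b)}$ in $y$ belongs to $H^{j+1,q}(F)$ for some $q\leq\ceil{j/2}$, and this group is zero because $q<j+1$. So $y\in\Lambda(a,b)$. Now apply Lemma \ref{lem:composition} with $(m,w)=(2a+1,2b)$.
\end{proof}

\begin{example}
Applying $H$ to the three differentials of Example \ref{ex:whitehead} gives $\lambda_0$, $\lambda_1\rho$ and $\lambda_0+\lambda_1\rho$. Stably, these detect $1+\langle-1\rangle$, $1-\langle-1\rangle$ and $2$. This agrees with the Hopf invariants of the Whitehead squares on $S^{2,1}$, $S^{3,1}$ and $S^{4,2}$ \cite{AWW17}.
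\tqed
\end{example}

\subsection{Change of base field}

Suppose first that $F$ is algebraically closed. Setting $\tau=1$ maps $\Lambda$ to $\Lambda^\cl$. By \eqref{eq:modk}, it identifies the weight $v-b$ part of $\Lambda(a,b)$ with the subcomplex of $\Lambda^\cl(a)$ spanned by the coadmissible $\lambda_I$ with $w_f\geq v$. In this case, the motivic $E_2$-page is thus the homology of the stages of an explicit filtration on the classical unstable lambda algebra. For $v\leq b$, it is the classical $E_2$-page of $S^a$.

This case determines many others, including their differentials.

\begin{thm}\label{thm:basechange}
Suppose that $F$ contains an algebraically closed field $F_0$. For $2\leq r\leq\infty$ and $v\geq 0$, the spectral sequences for $S^{a,b}$ over the two fields are related by isomorphisms
\[
E_r^{s,f,v}(F)\cong\bigoplus_{n\geq 0}E_r^{s+n,f,v+n}(F_0)\otimes K^M_n(F)/2,
\]
compatible with the differentials. The spectral sequence over $F$ converges completely.
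\end{thm}

\begin{proof}
Choose a basis of each $K_n^M(F)/2$ consisting of symbols. A symbol of length $n$ gives a pointed map $\Gm^{\wedge v}\to\Gm^{\wedge(v+n)}$ over $F$. Base change, followed by precomposition with this map, is a map from the weight $v+n$ spectral sequence over $F_0$ to the weight $v$ spectral sequence over $F$. By the naturality in Theorem \ref{thm:main}, it is given on $E_2$-pages by multiplication by the symbol.

Since $\rho=0$, we have $\Lambda^F=\Lambda^{F_0}\otimes K^M_*(F)/2$ as complexes. So the sum of these maps over the chosen basis is an isomorphism on $E_2$, and hence on every $E_r$ with $r$ finite. Only finitely many $n$ contribute to a given tridegree, and the groups over $F_0$ are finite. The pages over $F$ therefore stabilize in each tridegree. This gives the case $r=\infty$, and convergence follows from Remark \ref{rmk:convergence}.
\end{proof}

\end{document}
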